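# Near-tight shortest paths in the HYBRID model: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider showed that distances to $k$ sources can be approximated in $\tilde O(\sqrt k/\varepsilon^2)$ rounds of the HYBRID model. His proof invokes the shortest-path theorem of Rozhoň, Grunau, Haeupler, Zuzic and Li, together with several distributed subroutines. We prove the theorem from scratch, citing only a sorting network. The same proof improves the stretch for arbitrary sources from $3+\varepsilon$ to $1+\varepsilon$.

## 1. Introduction

In $\mathsf{HYBRID}(\infty,\gamma)$ [4], the nodes $1,\dots,n$ form a connected undirected graph $G$ with integer weights in $[1,W]$, where $W\le n^{O(1)}$. In each round a node may exchange arbitrary messages with its neighbours. It may also send and receive $\gamma$ bits in total to and from arbitrary nodes. Local computation is free. The standard model has $\gamma=\Theta(\log^2 n)$.

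In the $k$-source problem with stretch $\rho$, every node $v$ must learn a value in $[d_G(v,s),\rho\,d_G(v,s)]$ for every source $s$. Throughout, $0<\varepsilon\le1$, and $\tilde O$ hides powers of $\log n$.

### Previous results

Schneider [1] proved that the following are achievable with high probability (w.h.p.).

| Sources | Capacity | Stretch | Rounds |
|---|---|---|---|
| one | standard | $1+\varepsilon$ | $\tilde O(\varepsilon^{-2})$ |
| $k$ random | standard | $1+\varepsilon$ | $\tilde O(\sqrt k\,\varepsilon^{-2})$ |
| $k>\gamma$ arbitrary | $\gamma$ | $3+\varepsilon$ | $\tilde O(\sqrt{k/\gamma}\,\varepsilon^{-2})$ |
| $k\le\gamma$ arbitrary | $\gamma$ | $1+\varepsilon$ | $\tilde O(\varepsilon^{-2})$ |

The dependence on $k$ matches the lower bound of Kuhn and Schneider [5]. The proof imports its main difficulty from Rozhoň et al. [3], whose work follows Li [15] and Andoni, Stein and Zhong [16].

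Chang, Hecht, Leitersdorf and Schneider [2] make the single-source result deterministic, again through [3]. Like [1], they replace arbitrary sources by nearby proxies. Later work sharpens parts of [3] but still relies on its machinery. The routing of Kyng, Probst Gutenberg and Rieder [6] calls an approximate shortest-path algorithm. The accelerated transshipment algorithm of Grunau, Kyng and Zuzic [7] starts from the distance structures of [3].

### What is new

We give a self-contained proof of one statement that contains all four rows.

**Theorem 1.** For every $\gamma\ge1$ and any $k$ sources, stretch $1+\varepsilon$ can be achieved w.h.p. in $\tilde O\big(\lceil\sqrt{k/\gamma}\,\rceil\,\varepsilon^{-2}\big)$ rounds of $\mathsf{HYBRID}(\infty,\gamma)$.

To my knowledge, the improvement of the third row to $1+\varepsilon$ is also new. As in [1], the algorithm is randomized and outputs distances. It never builds a shortest-path tree, which accounts for much of the simplification.

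| Task | In [1] and [3] | Here |
|---|---|---|
| Global communication | Minor-Aggregation, overlay trees, PRAM simulation | sorting |
| Clustering at each scale | sparse covers built from shortest-path forests | formula (3) |
| From flows to distances | rounding to trees by Eulerian orientations | shortcutting and one bisection |
| Many sources | helper sets, token dissemination, proxies, a separate algorithm for large $k$ | a random colouring |

Several ideas are borrowed, and each is proved below in the form needed.

- The induction over scales and the product routing come from [3].
- Boosting a routing by multiplicative weights is due to Sherman [8] and Becker et al. [9]; see also Zuzic [10]. Retiring nodes whose estimates are good appears in [9].
- Random shifts are due to Miller, Peng and Xu [11].
- Flow shortcutting comes from the maximum-flow algorithm of Agarwal et al. [12].
- Cancelling cycles inside local clusters follows [1], and skeleton graphs go back to Ullman and Yannakakis [13].

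**Plan.** Section 3 uses fractional clusterings of radius less than $R$ to approximate distances up to $R$. Section 4 uses those distances to build a clustering of radius $R$, which closes the induction. Section 5 runs $k$ copies at once.

## 2. Two tools

We assume $\varepsilon\ge1/n$, since otherwise every node can learn $G$ in $n\le\varepsilon^{-2}$ rounds. Let $L=\Theta(\log n)$ be a power of two with a sufficiently large implied constant. There will be $n^{O(1)}$ bad events, each of probability at most $n^{O(1)}2^{-\Omega(L)}$, so w.h.p. none occurs. Every subroutine call uses fresh randomness.

In a **scan**, nodes submit records (key, rank, value) of $\tilde O(1)$ bits. For each record, its submitter learns the sum and the minimum of the values of all records with the same key and no larger rank. Equal ranks give totals by key. Negation gives suffixes and maxima, and neutral values act as queries. A minimum can carry extra data in its low-order bits.

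**Lemma 2.** A scan with at most $B$ records per node takes $\tilde O(\lceil B/\gamma\rceil)$ rounds.

*Proof.* Batcher's comparator network sorts $n$ items in depth $O(\log^2n)$. It also sorts $n$ blocks of $B$ items if each comparator splits its $2B$ items into a lower and an upper half [14].

Pad to $B$ records per node and sort by (key, rank) in this way. Each key now occupies an interval. Compute prefix sums and minima in these intervals by doubling: in stage $j$, node $i$ sends one summary to node $i+2^j$. In the same way, copy the answers backwards among records with equal key and rank. Finally, sort by submitter to return the answers. In every stage a node sends to at most one node and receives from at most one. ∎

**Random shifts** are independent variables $X_c$ with $\Pr[X_c=i]=2^{-i}$ for $i\ge1$. W.h.p. all shifts we draw are at most $L$.

**Lemma 3.** For any finite nonempty family of reals $z_c$, with probability at least $1/2$ one of the numbers $z_c-X_c$ is smaller than all the others by at least $1$.

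*Proof.* Given an outcome, take the first minimizer $c$ and increase $X_c$ by one. The new outcome has the required property, has half the probability of the old one, and determines the old one. ∎

## 3. Distances at one scale

In Sections 3 and 4, $H$ is an undirected graph on a subset $V$ of the nodes, possibly disconnected. It has integer weights $1\le w_e\le n^{O(1)}$ and distance function $d$. We count **steps**. A step is either an *exchange* of arbitrary messages between $H$-neighbours, or a scan with $\tilde O(1)$ records per node.

A **soft partition of radius $r$** gives each $v\in V$ a probability vector $p^v$ on $V$. It has at most $L$ nonzero entries, all multiples of $1/r$, and satisfies

$$
p^v(c)>0\ \Rightarrow\ d(v,c)\le r,
\qquad
\|p^u-p^v\|_1\le \beta\,w_{uv}/r\ \text{ for every edge }uv,
\tag{1}
$$

where $\beta=26L^2$. For $r\le L$, the unit vectors $p^v=\mathbf 1_v$ qualify.

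Fix $R=2^j\le n^{O(1)}$ with $j\ge1$, and suppose soft partitions of radii $1,2,4,\dots,R/2$ are known. Let each $v$ have an integer *offset* $a(v)\in[R,2R]$. Form $H^+$ by adding a virtual sink $t$, joined to each $v$ by an edge of weight $a(v)$. The distance from $v$ to $t$ is

$$
D(v)=\min_{u\in V}\big(d(v,u)+a(u)\big)\in[R,2R].
$$

A **potential** is a real function $\phi$ on $V\cup\{t\}$ with $\phi(t)=0$. Write $\phi(U)=\sum_{v\in U}\phi(v)$. Let $A$ contain both orientations of every edge of $H^+$. For $e=(u,v)\in A$, put $\nabla_e\phi=(\phi(u)-\phi(v))/w_e$.

Call $\phi$ **feasible** if $\nabla_e\phi\le1$ for all $e\in A$. Feasible potentials are at most $D$, and the maximum of two is again feasible.

**Proposition 4.** For any positive integer $K\le n^{O(1)}$, a feasible potential $\phi\ge D-R/K$ can be computed w.h.p. in $\tilde O(K^2)$ steps.

Upper bounds on $D$ will come from flows. An **arc** is a triple $e=(u,v,\ell_e)$, where the length $\ell_e$ is a positive integer at least the distance from $u$ to $v$ in $H^+$. An arc need not be an edge, and we keep no path for it. Parallel copies are allowed.

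A **flow** $f$ assigns real amounts to finitely many arcs; negative amounts travel backwards. Its cost is $\|f\|=\sum_e\ell_e|f_e|$. The vector $\partial f\in\mathbb R^V$ lists its net outflows.

A flow is **stored** if:

- its amounts are multiples of a common $1/Q$, for an integer $Q\le n^{O(1)}$;
- the amounts on edges of $H$ are known to their endpoints;
- every other arc is held by one node, and each node holds $\tilde O(1)$ arcs.

### 3.1 Routing to the sink

**Lemma 5.** Let $\alpha=6\beta j$ and $\pi^t=0$. Each $v\in V$ can compute locally a flow $\pi^v$ on $\tilde O(1)$ arcs such that

$$
\partial\pi^v=\mathbf 1_v,\qquad \|\pi^v\|\le4R,\qquad
\|\pi^u-\pi^v\|\le\alpha\,w_{uv}\ \text{ for every edge }uv\text{ of }H^+.
$$

*Proof.* Let $p_0^v=\mathbf 1_v$ and $p_j^v=\mathbf 1_t$. For $0<i<j$, let $p_i^v$ come from the partition of radius $2^i$. For each $0\le i<j$, the flow $\pi^v$ sends the amount $p_i^v(c)\,p_{i+1}^v(c')$, if nonzero, along the arc $(c,c',2^{i+2})$. These lengths are valid by (1) and, for $i=j-1$, because $D\le2R$.

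Level $i$ has net outflow $p_i^v-p_{i+1}^v$ and cost $2^{i+2}$. Summing gives the first two claims. The third follows for edges at $t$, whose weights are at least $R$.

For an edge $uv$ of $H$, use the inequality $\|p\otimes q-p'\otimes q'\|_1\le\|p-p'\|_1+\|q-q'\|_1$ for probability vectors. It gives

$$
\|\pi^u-\pi^v\|\le\sum_{i<j}2^{i+2}\big(2^{-i}+2^{-i-1}\big)\beta w_{uv}=\alpha w_{uv}.\qquad∎
$$

### 3.2 A large potential or a cheap flow

**Lemma 6.** Let $\emptyset\ne U\subseteq V$, let $g\in[R|U|,2R|U|]$ be a multiple of $1/2$, and let $\delta=1/(24K)$. In $\tilde O(K^2)$ steps one can compute either

- **(a)** a feasible integer potential whose sum over $U$ is at least $g$, or
- **(b)** a stored flow with net outflow $\mathbf 1_U$ and cost at most $(1+3\delta)g$.

*Proof.* For $e\in A$ define the linear form $x_e(\phi)=\nabla_e\phi-\phi(U)/g$. Put $Z=\sum_{e\in A}\exp x_e(\phi)$ and $\eta=\delta/(8\alpha^2)$. Start with $\phi=0$ and repeat the following.

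1. If all $x_e(\phi)<0$, return $\lceil\phi/\kappa\rceil$, where $\kappa=\phi(U)/g$.
2. Let $y_e=\exp(x_e(\phi))/Z$. Send $f_e=g\tilde y_e/w_e$ along each $e\in A$, where $\tilde y$ is a rounding of $y$ with $\|\tilde y-y\|_1\le\delta/\alpha$.
3. Let $b=\mathbf 1_U-\partial f$ and $F=\sum_v b(v)\pi^v$. If $\|F\|\le2\delta g$, return $f+F$.
4. Let $\psi(v)=\sum_e\ell_e\operatorname{sign}(F_e)\,\pi^v_e$. Replace $\phi$ by $\phi+\eta\psi$.

*Correctness.* If line 1 returns, every $\nabla_e\phi$ is less than $\kappa$. Opposite orientations have opposite values, so $\kappa>0$. Thus $\phi/\kappa$ is feasible and sums to $g$ over $U$. Rounding up preserves feasibility because the weights are integers.

If line 3 returns, then $\partial(f+F)=\mathbf 1_U$. The cost is at most $g\|\tilde y\|_1+2\delta g\le(1+3\delta)g$.

*Termination.* In line 4, Lemma 5 gives $|\nabla_e\psi|\le\alpha$ and $|\psi|\le4R$. Hence $|x_e(\psi)|\le\alpha+4\le2\alpha$. Moreover,

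$$
2\delta<\frac{\|F\|}{g}
=\frac1g\sum_v b(v)\psi(v)
=\frac{\psi(U)}g-\sum_{e\in A}\tilde y_e\nabla_e\psi
\le\delta-\sum_{e\in A}y_e\,x_e(\psi).
$$

So $\sum_e y_ex_e(\psi)<-\delta$. Since $\exp z\le1+z+z^2$ for $|z|\le1$, the update multiplies $Z$ by

$$
\sum_{e\in A} y_e\exp\big(\eta\,x_e(\psi)\big)\le1-\eta\delta+4\eta^2\alpha^2=1-\eta\delta/2 .
$$

Initially $Z=|A|\le2n^2$, and line 1 returns once $Z<1$. Hence there are $O(\alpha^2\delta^{-2}\log n)=\tilde O(K^2)$ iterations.

*Implementation.* An iteration takes $O(1)$ steps. An exchange gives the values $\nabla_e\phi$, and each node handles its own edge to $t$. Scans give $\phi(U)$, $Z$ and the test in line 1. Each $F_e$ is a total with key $e$ over the nodes $v$ with $\pi_e^v\ne0$. The smallest such node holds $e$, and one more scan gives $\|F\|$.

In line 2 we have $1\le Z\le2n^2$, so $O(\log n)$-bit summands determine $Z$ to any inverse-polynomial relative error. The required accuracy is therefore met with all $f_e$ multiples of a fixed $1/Q_0$, where $Q_0\le n^{O(1)}$. All other arithmetic is exact: $F_e$ is a multiple of $1/(Q_0R^2)$, and $\phi(v)$ is a multiple of $\eta/R^2$. ∎

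### 3.3 From a flow to individual upper bounds

**Lemma 7.** Let $f$ be a stored flow with $\partial f=\mathbf 1_U$ and $\|f\|\le n^{O(1)}$. In $\tilde O(1)$ steps, w.h.p., each $v\in U$ can learn an integer $\theta(v)\ge D(v)$ such that $\theta(U)\le\|f\|$.

*Proof.* We modify $f$ in two phases. Neither changes $\partial f$ or increases the cost, and amounts remain multiples of $1/Q$.

*Phase 1: make the flow sparse.* Combine the two directions of each edge of $H$ into one signed amount. Draw random shifts. Each $v$ chooses as its centre a node $c$ minimizing $\operatorname{hop}_H(v,c)/3-X_c$, where $\operatorname{hop}_H$ is unweighted distance. Comparison with $c=v$ shows that the centre is within $3L$ hops.

By Lemma 3, with probability at least $1/2$ the minimizer wins by at least $1$. In that case every neighbour of $v$ chooses the same centre. Repeat this clustering $L$ times. W.h.p. every edge lies inside some cluster; assign it to the first such cluster.

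Each centre collects the edges assigned to its cluster. While those with nonzero amount contain an undirected cycle, it pushes flow around the cycle, in a direction that does not increase the cost, until some amount vanishes. A forest remains. The centre roots it and hands each edge to its child endpoint.

Each node receives at most $L$ edges. So now every arc is held by one node, and each node holds $\tilde O(1)$ arcs.

*Phase 2: shortcut.* Reverse the arcs with negative amount, and delete loops and arcs with amount zero. Repeat the following $L$ times.

1. Colour each arc red or blue, uniformly and independently.
2. At each $v\in V\cup\{t\}$, lay out the red incoming arcs as consecutive intervals starting at $0$, with widths equal to their amounts. Separately, lay out the blue outgoing arcs in the same way. The endpoints of both families cut the covered range into cells.
3. Replace the old arcs by one arc per cell, with amount equal to the cell's width. A cell covered by both a red $(u,v,\ell)$ and a blue $(v,u',\ell')$ yields $(u,u',\ell+\ell')$. A cell covered by only one arc yields a copy of that arc.
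4. Delete loops.

Each arc takes part at exactly one vertex: its head if red, its tail if blue. Line 3 therefore preserves net outflows and cost. The new lengths are valid by the triangle inequality, and they stay at most $Q\|f\|$.

Each new arc takes the storage place of an old arc whose interval ends where the cell ends, with ties going to red. So no node's load grows.

A repetition takes $O(1)$ scans. Prefix sums give each arc the right endpoint $z$ of its interval. Scans ranked by these endpoints then give it the largest endpoint below $z$ at that vertex. They also give it the first arc of the other colour ending at or after $z$, if there is one. These data determine the cell ending at $z$ and its new arc.

To measure progress, let $\mathrm{in}(v)$ and $\mathrm{out}(v)$ be the total amounts entering and leaving $v$, and put

$$
T=\sum_{v\in V\cup\{t\}}\min\{\mathrm{in}(v),\mathrm{out}(v)\}=\sum_e f_e-|U|.
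\tag{2}
$$

The equality holds because $\mathrm{out}-\mathrm{in}$ is $\mathbf 1_U$ on $V$ and $-|U|$ at $t$.

There are no loops, so the incoming and outgoing arcs at $v$ are coloured independently. With probability at least $1/4$, at least half of $\mathrm{in}(v)$ is red and at least half of $\mathrm{out}(v)$ is blue. The merging at $v$ then lowers $\sum_ef_e$ by at least $\frac12\min\{\mathrm{in}(v),\mathrm{out}(v)\}$.

By (2), each repetition multiplies the expectation of $T$ by at most $7/8$. Initially $T\le\|f\|$, and $T$ is always a multiple of $1/Q$. So at the end $T=0$, except with probability at most $Q\|f\|(7/8)^L$.

When $T=0$, no node of $V$ has an incoming arc. Each $v\in U$ thus sends one unit directly to $t$. Let $\theta(v)$ be the least length of an arc leaving $v$, which one scan finds. Then $\theta(v)\ge D(v)$, and $\theta(U)$ is at most the cost. ∎

### 3.4 Proof of Proposition 4

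We bisect for all nodes at once. Maintain a feasible integer potential $\phi$ and integer upper bounds $\theta\ge D$. Start with $\phi=R$ and $\theta=2R$ on $V$. Put

$$
U=\{v\in V:\theta(v)-\phi(v)>R/K\},\qquad \Gamma=\theta(U)-\phi(U).
$$

While $U\neq\emptyset$, apply Lemma 6 with the midpoint $g=\phi(U)+\Gamma/2$.

- In case (a), replace $\phi$ by its maximum with the new potential. This raises $\phi(U)$ by at least $\Gamma/2$.
- In case (b), apply Lemma 7, and on $U$ replace $\theta$ by its minimum with the new bounds. Since $3\delta g\le R|U|/(4K)<\Gamma/4$, this lowers $\theta(U)$ by at least $\Gamma/4$.

The gaps $\theta-\phi$ stay nonnegative, and $U$ only shrinks. So each iteration multiplies $\Gamma$ by at most $3/4$. As $\Gamma$ is an integer and initially at most $nR$, the set $U$ is empty after $O(\log n)$ iterations. Then $\phi\ge\theta-R/K\ge D-R/K$. ∎

## 4. Closing the induction

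The next lemma recovers a node's cluster centre, one bit at a time, from approximate distances alone.

**Lemma 8.** Given soft partitions of radii $1,2,\dots,R/2$, a soft partition of radius $R$ can be computed w.h.p. in $\tilde O(1)$ steps.

*Proof.* We may assume $R>L$, so that $\sigma=R/L$ is an integer. Draw random shifts and define the score

$$
S_v(c)=d(v,c)+2R-\sigma X_c .
$$

Write identifiers as bit strings $c=c_1\dots c_m$ with $m=O(\log n)$. For each position $i$ and bit $b$, give $c$ the offset $2R-\sigma X_c$ if $c_i=b$, and $2R$ otherwise. These offsets lie in $[R,2R]$. The resulting distance to the sink is

$$
D_{i,b}(v)=\min\Big\{2R,\ \min_{c\in V:\,c_i=b}S_v(c)\Big\}.
$$

Proposition 4 with $K=3L$ gives feasible potentials with $D_{i,b}-\sigma/3\le\phi_{i,b}\le D_{i,b}$. For every bit string $c$, node $v$ sets

$$
q^v(c)=\max\Big\{0,\ \min_i\big(\phi_{i,1-c_i}(v)-\phi_{i,c_i}(v)\big)-\sigma/3\Big\}.
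\tag{3}
$$

Let $c^*$ minimize $S_v$. Then $S_v(c^*)\le S_v(v)\le2R-\sigma$. It follows that $d(v,c^*)\le R$ and

$$
D_{i,c_i^*}(v)=S_v(c^*)\le D_{i,1-c_i^*}(v)\quad\text{for all }i.
\tag{4}
$$

The vector $q^v$ has three properties.

1. *It vanishes outside $c^*$.* If $c_i\ne c_i^*$, then by (4) the $i$-th difference in (3) is at most $\sigma/3$.
2. *If $c^*$ beats every other score by at least $\sigma$, then $q^v(c^*)\ge\sigma/3$.* Indeed, the inequality in (4) then has slack at least $\sigma$. By Lemma 3, this condition holds with probability at least $1/2$.
3. *For every edge $uv$, $\|q^u-q^v\|_1\le4w_{uv}$.* By feasibility each entry changes by at most $2w_{uv}$, and at most two entries are involved.

Repeat the construction $L$ times, and let $\bar q^v$ be the sum of the resulting vectors. It is supported on at most $L$ nodes, all within distance $R$ of $v$. W.h.p. $\|\bar q^v\|_1\ge\sigma/3$ for all $v$. For $p^v=\bar q^v/\|\bar q^v\|_1$ and any edge $uv$,

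$$
\|p^u-p^v\|_1\le\frac{2\|\bar q^u-\bar q^v\|_1}{\|\bar q^u\|_1}
\le\frac{8Lw_{uv}}{\sigma/3}=\frac{24L^2w_{uv}}R .
$$

Finally, round each nonzero entry up or down to a multiple of $1/R$, keeping the sum equal to $1$. This moves each vector by at most $L/R$. Since $w_{uv}\ge1$, condition (1) holds with $\beta=26L^2$. ∎

The value of $\beta$ is the same at every scale, so errors do not accumulate.

**Corollary 9.** Let each $u\in V$ have an integer $\lambda(u)\in[0,nW]$, and put $\Delta(v)=\min_{u}(\lambda(u)+d(u,v))$. In $\tilde O(\varepsilon^{-2})$ steps, w.h.p., every $v\in V$ can learn a value $\tilde\Delta(v)\in[\Delta(v),(1+\varepsilon)\Delta(v)]$.

*Proof.* Apply Lemma 8 repeatedly to build soft partitions for all powers of two up to $2nW$. For each such power $R\ge2$, apply Proposition 4 with $K=\lceil4/\varepsilon\rceil$ and offsets $a=R+\min\{\lambda,R\}$. Here $D=R+\min\{\Delta,R\}$. Call the resulting potential $\phi_R$, and put

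$$
\mu(v)=\max\Big\{0,\ \max_R\big(\phi_R(v)-R\big)\Big\}\le\Delta(v).
$$

If $\Delta(v)\ge1$, the scale with $\Delta(v)<R\le2\Delta(v)$ gives $\mu(v)\ge(1-\varepsilon/2)\Delta(v)$. This inequality also holds if $\Delta(v)=0$. Output $(1+\varepsilon)\mu(v)$, which is valid because $(1+\varepsilon)(1-\varepsilon/2)\ge1$. ∎

Taking $H=G$, with $\lambda(s)=0$ and $\lambda=nW$ elsewhere, already gives the single-source theorem of [1].

## 5. Proof of Theorem 1

We spread the sources over disjoint skeleton graphs, so that the load is balanced from the start.

**Skeletons.** Use scans to count the sources and number them $s_1,\dots,s_k$. Put $\chi=\lceil\sqrt{k/\gamma}\,\rceil$ and $h=\chi L$. Each node picks a uniformly random colour in $\mathbb Z/\chi\mathbb Z$ and learns its $h$-hop neighbourhood, including colours and source numbers.

Let $d_h(u,v)$ be the least weight of a $u$–$v$ path in $G$ with at most $h$ edges, or $\infty$ if there is none. For source $s_i$, let $V_i$ be the set of nodes of colour $i\bmod\chi$. The graph $H_i$ on $V_i$ has an edge of weight $d_h(u,u')$ between distinct $u,u'$ whenever this value is finite. One scan with keys $i$ tells the nodes of $V_i$ the identifier of $s_i$.

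**Algorithm.** For all $i$ simultaneously, run Corollary 9 on $H_i$ with

$$
\lambda_i(u)=\min\{d_h(s_i,u),\,nW\}.
$$

Flood the results $\tilde\Delta_i(u)$, labelled by $s_i$, for $h$ rounds. Node $v$ outputs

$$
\tilde d(v,s_i)=\min\Big\{d_h(s_i,v),\ \min_{u\in V_i}\big(\tilde\Delta_i(u)+d_h(u,v)\big)\Big\}.
$$

**Stretch.** All values $\lambda_i(u)$ and all edge weights of $H_i$ are at least the corresponding distances in $G$. Hence $\tilde d(v,s_i)\ge d_G(v,s_i)$.

For the upper bound, fix in advance one shortest path for each pair of nodes. A given set of $h$ nodes misses a given colour with probability $(1-1/\chi)^h\le e^{-L}$. So w.h.p. every $h$ consecutive nodes on every fixed path include all colours.

If the path from $s_i$ to $v$ has at most $h$ edges, the first term is exact. Otherwise its nodes in $V_i$ cut it into pieces of at most $h$ edges. The last such node $u$ therefore satisfies $\Delta_i(u)=d_G(s_i,u)$ and $d_h(u,v)=d_G(u,v)$. Its term is at most $(1+\varepsilon)d_G(s_i,v)$.

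**Rounds.** Run the $k$ instances in lockstep, padding them so that exchanges and scans alternate.

- An exchange in all instances takes $h=\tilde O(\chi)$ rounds of local flooding.
- The scans of all instances form a single scan once the instance number is added to each key. Each node belongs to at most $\lceil k/\chi\rceil$ instances. By Lemma 2, this scan takes $\tilde O(1+k/(\chi\gamma))=\tilde O(\chi)$ rounds.

The setup and the final flooding also take $\tilde O(\chi)$ rounds. There are $\tilde O(\varepsilon^{-2})$ steps, so the total is $\tilde O(\chi\,\varepsilon^{-2})$ rounds. ∎
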